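\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{\textsf{Theorem}}[section]
\newtheorem{prop}{\textsf{Proposition}}[section]
\newtheorem{rem}{\textsf{Remark}}
\newcommand{\pro}{{\sc Proof}.~}
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Wp}{\dot W^1_p}
\newcommand{\ep}{\varepsilon}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\lxi}{\langle \xi\rangle}

\begin{document}

\title{\normalsize\bf ON THE EXTREMALS IN THE MAZ'YA--SOBOLEV INEQUALITY\\
IN BOUNDED DOMAINS FOR ARBITRARY $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\ge3$ and $2\le m\le n-1$. We write points of $\R^n$ as $x=(y;z)$, where
$y=(y_1,y')\in\R^m$ and $z\in\R^{n-m}$, and also as $x=(y_1,\xi)$, where $\xi=(y';z)$. Put
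$$\cP=\{y=0\},\qquad H=\{y_1>0\},\qquad \cK_\tau=\{y_1>-\tau|y|\},\quad 0\le\tau\le\tfrac12 .$$
We identify $\partial H$ with $\R^{n-1}\supset\cP$. Throughout the paper
$$1<p<\infty,\qquad 0<\sigma<\min\{1,\tfrac np\},\qquad q=\frac{np}{n-\sigma p},\qquad s=q(1-\sigma).$$
For an open set $D\subset\R^n\setminus\cP$, let $\Wp(D)$ be the completion of ${\cal C}_0^\infty(D)$
in the norm $\|\nabla v\|_p$. We set
\begin{equation}\label{mu}
N(v)=\int\frac{|v|^q}{|y|^s}\,dx,\qquad \mu(D)=\inf\big\{\|\nabla v\|_p^p:\ v\in\Wp(D),\ N(v)=1\big\},
\end{equation}
and $\mu_+=\mu(H)$. The following facts are known, see \cite[Sec.~2.1.6]{M} and \cite[Proposition 1.1]{N}.

\begin{prop}
The Maz'ya--Sobolev inequality holds, that is, $\mu(\R^n\setminus\cP)>0$. Moreover,
\begin{equation}\label{hardy}
\big\||y|^{-1}v\big\|_p\le C\|\nabla v\|_p,\qquad v\in\Wp(\cK_{1/2}).
\end{equation}
\end{prop}

By an {\bf extremal} in $D$ we mean a nonnegative minimizer in (\ref{mu}). It is a weak solution of
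\begin{equation}\label{EL}
-\Delta_pu=\mu(D)\,\frac{u^{q-1}}{|y|^s}\quad\mbox{in }D,\qquad u\big|_{\partial D}=0.
\end{equation}
We ask whether there is an extremal in a bounded domain $\Omega$ whose boundary touches $\cP$.
Minimizing sequences can concentrate at a point of contact, and the answer depends on the shape of
$\partial\Omega$.

For $p=2$, Ghoussoub and Robert \cite{GR1} found an extremal in smooth domains whose principal curvatures
at each contact point are nonpositive and not all zero. The strongest results known to us are those of
Nazarov \cite[Theorems 3.1 and 3.2]{N}, again for $p=2$. He needs only a ${\cal C}^1$ boundary and
conditions at a single contact point. There the spherical mean $f(\rho)$ of the function describing the
boundary has to be negative and regularly varying of order $\alpha<n+1$, or of order $n+1$ with
$\int_0f(\rho)\rho^{-n-2}d\rho=-\infty$, and some further averages have to be controlled by $f$.
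The case $p\ne2$ is left open in \cite{N} for want of estimates of the extremals in $H$. For $p=2$ such
estimates come from the Kelvin transform.

For a point singularity ($m=n$, $p=2$) the role of curvature was found in \cite{GK} and \cite{GR}, and
the notion of average concavity comes from \cite{DN}. A curvature condition for the related
Hardy--Morrey inequality with $p>n$ was obtained in \cite{HLL}.\medskip

We treat all $p$ and $\sigma$, and we also prove converse statements. Let $-\beta<0$ be the degree of the
positive homogeneous $p$-harmonic function in $H$ vanishing on $\partial H\setminus\{0\}$, and put
\begin{equation}\label{kappa}
\kappa=\kappa(n,p)=p(\beta+1)-n.
\end{equation}
We always have $\kappa>1$, and $\kappa=n$ for $p=2$. Our results are as follows.

\begin{itemize}
\item Both theorems of Nazarov extend to every $p$, and regular variation is not needed. The condition on
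the size of $f$ becomes $\int_0f(\rho)\rho^{-\kappa-2}d\rho=-\infty$, and it is sharp
(Theorems \ref{T1} and \ref{T4}). In particular, the range $\alpha<n+1$ remains valid exactly when
$p\le2$ or $p\ge n$.
\item To an arbitrary ${\cal C}^1$ boundary near a contact point we assign a number $\cR\in[0,\infty]$.
If $\cR>1$, every domain with this piece of boundary has an extremal. If $\cR<1$, some domain with this
piece of boundary has none (Theorem \ref{T2}).
\item For a class of boundaries which includes all those lying below the tangent plane, this gives an
explicit necessary and sufficient condition: a certain potential must be unbounded on $\cP$ near the
contact point (Theorem \ref{T3}).
\end{itemize}
For $\cR=1$ both answers occur, and we have no general criterion in that case.\medskip

Section \ref{model} contains the estimates for the half-space and for almost flat wedges. In Section
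\ref{main} we state the main theorems and reduce Theorems \ref{T1}--\ref{T3} to two estimates, which are
derived in Sections \ref{upper} and \ref{lower}. The examples showing sharpness are in Section
\ref{sharp}.\medskip

We write $\lx=1+|x|$, $t_\pm=\max\{\pm t,0\}$, $p'=\frac p{p-1}$ and $\partial_1=\partial/\partial y_1$.
The unit vector of the $y_1$-axis is $e_1$, and $B_R=\{|x|<R\}$. Functions from $\Wp(D)$ are extended by
zero unless stated otherwise. The letters $C$, $c$ denote positive constants, and $A\asymp B$ means
$cB\le A\le CB$. We put $a=\frac{n-p}p$, so that $a(q-p)+s=p$. A {\bf rescaling} is a map
$v\mapsto\ep^av(\zeta+\ep x)$ with $\zeta\in\cP$ and $\ep>0$. It preserves $\|\nabla v\|_p$ and $N(v)$.

\section{The model problem in the half-space and in almost flat wedges}\label{model}

We call a bounded open set $D\subset\R^n\setminus\cP$ {\bf admissible} if, for every $\tau>0$, each point
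of $\cP$ has a neighborhood in which $D$ is contained in a copy of $\cK_\tau$ rotated in $y$.
Our first statement is a form of the concentration-compactness principle \cite{Ls}. It includes the
existence of an extremal in $H$, see \cite[Theorem 2.2]{N}.

\begin{prop}\label{cc}
{\bf 1}. If $D$ is admissible and $\mu(D)<\mu_+$, then $D$ has an extremal.

{\bf 2}. $\mu(\cK_\tau)\to\mu_+$ as $\tau\to0$. If $\tau_k\to0$, $0\le u_k\in\Wp(\cK_{\tau_k})$,
$N(u_k)=1$ and $\|\nabla u_k\|_p^p\to\mu_+$, then, after rescalings, a subsequence of $u_k$ converges in
$\Wp(\cK_{1/2})$ to an extremal in $H$.
\end{prop}

\pro The map $y\mapsto y+\tau|y|e_1$ takes $\cK_\tau$ onto $H$ and distorts distances by a factor
$1+O(\tau)$. Hence $\mu(\cK_\tau)\to\mu_+$. If Lipschitz functions $\chi_j\ge0$ satisfy $\sum\chi_j^p=1$,
the Minkowski inequality gives
\begin{equation}\label{ims}
N(v)^{\frac pq}\le\sum N(\chi_jv)^{\frac pq},\qquad
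\Big(\sum\|\nabla(\chi_jv)\|_p^p\Big)^{\frac1p}\le\|\nabla v\|_p+\sum\|v\nabla\chi_j\|_p.
\end{equation}

{\bf 1}. Take a finite partition of this kind on $\overline D$, where each $\chi_j$ either vanishes near
$\cP$ or is supported in a neighborhood from the definition of admissibility. Together with the Friedrichs
inequality, it extends (\ref{hardy}) to $\Wp(D)$. So $\|v\|_p\le Cr\|\nabla v\|_p$ for $v$ supported in
$D^r=D\cap\{|y|<2r\}$, and (\ref{ims}) yields $\liminf_{r\to0}\mu(D^r)\ge\mu(\cK_\tau)$. Since $\tau$ is
arbitrary, this limit is at least $\mu_+$.

Let $A_r=\{|y|\ge r,\ |x|\le1/r\}$. Choose $\chi_1$, $\chi_2$ with $\chi_1^p+\chi_2^p=1$ and
\begin{equation}\label{cut}
\chi_1=1\ \mbox{ on }A_r,\qquad\chi_1=0\ \mbox{ outside }A_{r/2},\qquad|\nabla\chi_j|\le C/|y|.
\end{equation}
Let $u_k\ge0$ be a minimizing sequence with weak limit $u$, and put $t=N(u)$. By the Rellich theorem,
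$u_k\to u$ in $L_q(A_{r/2})$. Also $\|u\nabla\chi_j\|_p\to0$ as $r\to0$, since $u/|y|\in L_p$. We apply
the second inequality in (\ref{ims}) to $u_k$, let $k\to\infty$ and then $r\to0$. This gives
$$\mu(D)\ge\mu(D)\,t^{p/q}+\mu_+(1-t)^{p/q}.$$
Hence $t=1$, and $u$ is an extremal.

{\bf 2}. Let $N_Q$ denote the integral $N$ taken over a set $Q$. For the Whitney cubes $Q$ of
$\R^n\setminus\cP$ we have $N_Q(v)^{p/q}\le C\int_Q(|\nabla v|^p+|y|^{-p}|v|^p)$. Summing and using
(\ref{hardy}), we get $1\le C\sup_QN_Q(u_k)^{1-p/q}$. So, after rescalings, a subsequence has a weak limit
$\phi$ with $t=N(\phi)>0$. The argument of Part 1 gives $1\ge t^{p/q}+(1-t)^{p/q}$, whence $t=1$.
The function $\phi$ vanishes outside $H$, and the cut-offs (\ref{cut}) show that $\phi\in\Wp(H)$. Thus
$\phi$ is an extremal and $\|\nabla u_k\|_p\to\|\nabla\phi\|_p$, so the convergence is strong.\fin

The behavior of extremals at infinity is governed by a singular $p$-harmonic function. Its construction
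goes back to \cite{To} and \cite{PV}. We quote the statement from \cite[Theorems 1.1, 1.2, 4.1 and
Corollary 1.3]{LMTW}.

\begin{prop}\label{psi}
There is a unique $\beta>0$ for which $H$ carries a positive $p$-harmonic function
$\Psi=|x|^{-\beta}\psi(\vartheta)$, where $\vartheta$ is the angle between $x$ and $e_1$, and
$\psi\in{\cal C}^2[0,\frac\pi2]$ is decreasing, $\psi(0)=1$, $\psi'(0)=\psi(\frac\pi2)=0$,
$\psi'(\frac\pi2)<0$. If $p\le2$ or $p\ge n$, then $\beta\ge\frac{n-1}{p-1}$. If $2\le p\le n$, then
$\frac{p+n-3}{2p-3}\le\beta\le\frac{n-1}{p-1}$ and $\beta>\frac{n-p}{p-1}$.
\end{prop}

The value $\beta=\frac{n-1}{p-1}$ corresponds to $\kappa=n+\frac{(p-2)(p-n)}{p-1}$. For $2<p<n$ we also
have $\kappa=\beta+\big((p-1)\beta-(n-p)\big)>\beta>1$. Therefore
\begin{equation}\label{kap}
\kappa=n\ \mbox{ if }p\in\{2,n\};\qquad1<\kappa<n\ \mbox{ if }2<p<n;\qquad\kappa>n\ \mbox{ otherwise}.
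\end{equation}
Put $b=\beta+1$, so that $bp=n+\kappa$. The odd extension of $\Psi$ in $y_1$ is $p$-harmonic in
$\R^n\setminus\{0\}$, and $|\nabla\Psi|\asymp|x|^{-b}$. Hence it is smooth there, and $\Psi=y_1h$, where
$h$ is smooth, positive and homogeneous of degree $-b$.\medskip

Next we study the equation $-\Delta_pv=g$ in $H$ under the assumption
\begin{equation}\label{g}
0\le g\le C_0\,|y|^{\gamma-1}\lx^{-b(p-1)-2\gamma},
\end{equation}
with fixed $C_0>0$ and $0<\gamma<1$. Then $|y|g\in L_{p'}$, so there is a unique solution $v\in\Wp(H)$.
Let $\cal V$ be the set of these solutions with $g\not\equiv0$, extended to $\R^n$ as odd functions of $y_1$.

\begin{prop}\label{lin}
{\bf 1}. Every $v\in\cal V$ belongs to ${\cal C}^1(\R^n)$. With $C$ and $\nu>0$ independent of $v$,
\begin{gather}
|v|\le C|y_1|\lx^{-b},\qquad|\nabla v|\le C\lx^{-b},\label{v1}\\
|\nabla v(x)-\nabla v(\tilde x)|\le C|x-\tilde x|^\nu\lx^{-b-\nu}\quad\mbox{for }|x-\tilde x|\le\tfrac12\lx.\label{v2}
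\end{gather}

{\bf 2}. $v>0$ in $H$, $\partial_1v>0$ on $\partial H$, and $\nabla v=M\nabla\Psi+o(|x|^{-b})$ at
infinity, where $M=M(v)>0$.

{\bf 3}. If $v_k,v\in\cal V$ and $v_k\to v$ in ${\cal C}^1_{\rm loc}(\R^n)$, then
$\sup\,\lx^b|\nabla v_k-\nabla v|\to0$.
\end{prop}

\pro We have $\|\nabla v\|_p\le C$ and $-\Delta_pv=\tilde g$ in $\R^n$, where $\tilde g$ is the odd
extension of $g$. The integral of $|\tilde g|$ over any ball of radius $r$ is at most $Cr^{n-1+\gamma}$.
So the Newtonian potential of $\tilde g$, restricted to a fixed ball, has H\"older continuous gradient, and
locally $\Delta_pv={\rm div}\,{\bf F}$ with ${\bf F}\in{\cal C}^\gamma$. For such equations and any $p>1$,
the gradient $\nabla v$ is locally H\"older continuous, with a bound in terms of
$\|{\bf F}\|_{{\cal C}^\gamma}$ and the local $L_p$-norm of $\nabla v$, see \cite[Theorem 1.3]{BCDKS}.
Thus $\|v\|_{{\cal C}^{1+\nu}(B_4)}\le C$. The strong maximum principle and the Hopf lemma \cite{V} give
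$v>0$ in $H$ and $\partial_1v>0$ on $\partial H$.

Let $\underline M(R)$ and $\overline M(R)$ be the infimum and the supremum of $v/\Psi$ on
$H\cap\partial B_R$. They are positive and finite, and $\overline M(1)\le C$. Put $\theta=\gamma/b$.
In $H\setminus B_1$ we have
$$g\le C_0\,y_1^{\theta-1}|x|^{-b(p-1)-\gamma}\le C_1\theta\,\Psi^{\theta-1}|\nabla\Psi|^p.$$
For $R\ge1$ define $\Gamma$ on $[0,R^{-\beta}]$ by
$$\Gamma(0)=0,\qquad\Gamma'(t)^{p-1}=\overline M(R)^{p-1}+C_1(R^{-\beta\theta}-t^\theta).$$
Then $-\Delta_p\Gamma(\Psi)=C_1\theta\Psi^{\theta-1}|\nabla\Psi|^p\ge g$ in $H\setminus\overline B_R$, and
$\underline M(R)\Psi\le v\le\Gamma(\Psi)$ on the boundary of this set. Since $bp>n$, both barriers have
finite energy there, and $(v-\Gamma(\Psi))_+$ and $(\underline M(R)\Psi-v)_+$ belong to
$\Wp(H\setminus\overline B_R)$. Testing with these functions shows that they vanish. Hence, for $R'\ge R\ge1$,
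\begin{equation}\label{mono}
\underline M(R)\le\underline M(R'),\qquad\overline M(R')^{p-1}\le\overline M(R)^{p-1}+C_1R^{-\beta\theta}.
\end{equation}
In particular, $v\le C\Psi$ in $H\setminus B_1$. On any fixed annulus the functions
$v^R(x)=R^\beta v(Rx)$, $R\ge1$, are therefore uniformly bounded, and
$|\Delta_pv^R|\le CR^{-\gamma}|y|^{\gamma-1}$. The Caccioppoli inequality and the local estimate above
bound them in ${\cal C}^{1+\nu}_{\rm loc}(\R^n\setminus\{0\})$. This proves Part 1.

Let $M=\lim_{R\to\infty}\underline M(R)>0$, and let $v^\infty$ be a ${\cal C}^1_{\rm loc}$ limit of $v^R$
along a sequence $R\to\infty$. It is odd and $p$-harmonic in $\R^n\setminus\{0\}$, and the infimum of
$v^\infty/\Psi$ on each hemisphere equals $M$. So $w=v^\infty-M\Psi$ is nonnegative in $H$, and
$w=|\nabla w|=0$ at some point of $\overline H\setminus\{0\}$. Near any such point
$\nabla v^\infty$ is close to $M\nabla\Psi\ne0$. There $v^\infty$ is smooth and $w$ solves a linear
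uniformly elliptic equation, so $w=0$ nearby by the strong maximum principle or the Hopf lemma.
By connectedness $w\equiv0$. This proves Part 2 and shows that $\overline M(R)\to M$.

In Part 3, for fixed $R$ the numbers $\underline M(R)$, $\overline M(R)$ for $v_k$ tend to those for $v$.
By (\ref{mono}),
$$\lim_{R\to\infty}\ \limsup_{k\to\infty}\ \sup_{|x|\ge R}|x|^\beta|v_k-v|=0.$$
Interpolation between this relation and (\ref{v2}) on dyadic annuli completes the proof.\fin

We now check (\ref{g}) for the right-hand side of (\ref{EL}). For comparison arguments of this type in the
whole space, see \cite{KV} and \cite{X}.

\begin{prop}\label{decay}
Let $D_k\subset\cK_{\tau_k}$ be open sets, $\tau_k\to0$, and let $u_k$ be extremals in $D_k$ which
converge in $\Wp(\cK_{1/2})$. Then for large $k$ the functions $g_k=\mu(D_k)u_k^{q-1}|y|^{-s}$ satisfy
(\ref{g}) in $\R^n$, with $C_0$ and $\gamma$ independent of $k$.
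\end{prop}

\pro We drop the index $k$. The zero extension of $u$ is a weak subsolution:
$$-\Delta_pu\le Vu^{p-1}\quad\mbox{in }\R^n\setminus\cP,\qquad V=\mu(D)\,(|y|^au)^{q-p}\,|y|^{-p}.$$
Rescale the ball $Q$ with center $x$ and radius $|y|/2$ to unit size. Then $V$ is bounded in the Lebesgue
space with exponent $\frac q{q-p}=\frac n{\sigma p}>\max\{1,\frac np\}$. The local estimate for subsolutions
\cite{Se} (for $p>n$, the Caccioppoli and Morrey inequalities) gives $|y|^au(x)\le CN_Q(u)^{1/q}$.
Since the sequence $u_k$ converges, the right-hand side is bounded and tends to zero as $|y|\to0$ or
$|x|\to\infty$, uniformly in $k$.

Fix $0<\lambda<1$. For small $\tau>0$ put $d_i=(y_1+2\tau|y|)h_i$, where $h_1=1$ and $h_2=h$. In
$\cK_\tau$ we have $\tau|y|h_i\le d_i\le2|y|h_i$. The function $y_1h_i$ is $p$-harmonic with
$|\nabla(y_1h_i)|\asymp h_i$. The second derivatives of $y_1h_i$ and $|y|h_i$ are $O(h_i/|y|)$, and
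$\nabla(|y|h_i)=O(h_i)$. Hence $|\nabla d_i|\asymp h_i$ and $|d_i\Delta_pd_i|\le C\tau h_i^p$, with
constants independent of $\tau$. So we can fix $\tau$ such that every positive multiple $w$ of
$d_i^\lambda$ satisfies in $\cK_\tau$
\begin{equation}\label{bar}
\frac{-\Delta_pw}{w^{p-1}}=\frac{\lambda^{p-1}}{d_i^p}\Big((1-\lambda)(p-1)|\nabla d_i|^p-d_i\Delta_pd_i\Big)
\ge\frac{c_1}{|y|^p},\qquad\frac{|\nabla w|}w\le\frac C{|y|}.
\end{equation}

Let $\tau_k<\tau$, and choose $r$ such that $V<c_1|y|^{-p}$ in the sets $O_1=\{|y|<r\}$ and
$O_2=\{|x|>1/r\}$. We claim that if $u\le w$ in $\cK_\tau$ near $\partial O_i$, then $u\le w$ in
$\cK_\tau\cap O_i$. Let $\varphi=(u^p-w^p)_+$ in $\cK_\tau\cap O_i$ and $\varphi=0$ elsewhere. Following
\cite{DS}, we test the inequalities for $u$ and $w$ with $\varphi u^{1-p}$ and $\varphi w^{1-p}$, and
subtract. The cut-offs (\ref{cut}) justify this, because by (\ref{bar}) all integrands are
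$O(|\nabla u|^p+|y|^{-p}u^p)$. We get
$$\int\limits_{\{\varphi>0\}}\Big(u^p{\cal B}\Big(\frac{\nabla u}u,\frac{\nabla w}w\Big)+
w^p{\cal B}\Big(\frac{\nabla w}w,\frac{\nabla u}u\Big)\Big)dx\le\int\Big(V-\frac{c_1}{|y|^p}\Big)\varphi\,dx,$$
where ${\cal B}(X,Y)=|X|^p-p|Y|^{p-2}Y\cdot X+(p-1)|Y|^p\ge0$. Hence $\varphi=0$, as claimed.

The claim for $i=1$ gives $u\le C|y|^\lambda$ in $O_1$. This allows us to apply it for $i=2$, and we obtain
$u\le C(|y|\lx^{-b})^\lambda$ everywhere. Thus
$$g\le C\,|y|^{\lambda(q-1)-s}\,\lx^{-b\lambda(q-1)}.$$
For $\lambda=1$ the first exponent equals $q\sigma-1>-1$, and the sum of the two exponents equals
$-b(p-1)-1-(q-p)\kappa/p$. Since $|y|\le\lx$, we get (\ref{g}) for $\lambda$ close to $1$ and small
$\gamma$.\fin

\begin{theorem}\label{half}
Every extremal $\phi$ in $H$ belongs to $\cal V$ for some $C_0$ and $\gamma$, and
\begin{equation}\label{dens}
\phi^q|y|^{-s}\le C\,(y_1/\lx)^\gamma\,\lx^{-n-\kappa}\quad\mbox{in }H.
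\end{equation}
The function $W(\xi)=|\nabla\phi(0,\xi)|^p$ satisfies
\begin{equation}\label{W}
W\asymp\lxi^{-n-\kappa},\qquad\lxi^{n+\kappa}W\to c_0>0\quad\mbox{as }\xi\to\infty.
\end{equation}
Every extremal is radial in $y'$, and there is an extremal which is also radial in $z$.
\end{theorem}

\pro The estimates follow from Proposition \ref{decay} with $u_k=\phi$ and from Proposition \ref{lin}.
Steiner symmetrization in $y'$ or in $z$ does not increase $\|\nabla\phi\|_p$, see \cite[Ch.~6]{Ba}.
Symmetrization in $y'$ increases $N(\phi)$ strictly unless it leaves $\phi$ unchanged, because the weight
is strictly decreasing in $|y'|$, see \cite[Theorem 3.4]{LL}. Symmetrization in $z$ preserves $N(\phi)$.\fin

\section{Attainability in bounded domains}\label{main}

From now on $\Omega$ is a bounded domain, $\Omega\cap\cP=\emptyset$, and $\partial\Omega$ is of class
${\cal C}^1$ near the nonempty set $\cP\cap\partial\Omega$. At a contact point the tangent plane contains
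$\cP$. After a translation along $\cP$ and a rotation in $y$, this point is the origin and $\Omega$ is
given near it by $y_1>F(\xi)$, where
$$F\in{\cal C}^1(\{|\xi|\le\delta_0\}),\qquad F(0)=0,\qquad\nabla F(0)=0,\qquad F\ge0\ \mbox{ on }\cP.$$
We call any such function a {\bf profile}, and we decrease $\delta_0$ when convenient. Put
$$\Omega_\delta=\{|\xi|<\delta,\ F(\xi)<y_1<\delta\},\qquad\tau(\delta)=\max_{|\xi|\le\delta}|\nabla F|.$$
Since $F\ge-\tau(\delta)|y'|$ for $|\xi|\le\delta$, we have $\Omega_\delta\subset\cK_{\tau(\delta)}$.
The same observation at the other contact points shows that $\Omega$ and $\Omega_\delta$ are admissible.
Every function from ${\cal C}_0^\infty(H)$ can be shrunk into $\Omega_\delta$, so
$\mu(\Omega_\delta)\le\mu_+$.

We call a profile {\bf forcing} if every domain $\Omega$ as above which has this profile near the origin
has an extremal.

\begin{prop}\label{force}
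A profile is forcing if and only if $\mu(\Omega_\delta)<\mu_+$ for all small $\delta$.
\end{prop}

\pro Sufficiency follows from Proposition \ref{cc}. Suppose that $\mu(\Omega_\delta)=\mu_+$ for some small
$\delta$. Take a ${\cal C}^1$ domain $\Omega\subset\Omega_{\delta/2}$ which coincides with $\Omega_\delta$
near the origin. Then $\mu(\Omega)=\mu_+$. An extremal in $\Omega$ would be an extremal in the connected set
$\Omega_\delta$ vanishing on an open subset, contrary to the strong maximum principle.\fin

Denote by $[\,\cdot\,]_\rho$ the mean value over the sphere $|\xi|=\rho$, and put $f(\rho)=[F]_\rho$.
Let $\overline F$ be the average of $F$ over all orthogonal transformations of $y'$ and of $z$, and let
$\overline F_+$ be the positive part of $\overline F$. We use the following conditions, as $\rho\to0$. The
first two concern the directions in which the boundary is concave, and the last two limit its oscillation.
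\begin{itemize}
\item[(A1)] $[\overline F_+]_\rho=o(|f(\rho)|)$.
\item[(A2)] $[\overline F_+]_\rho=O(|f(\rho)|)$, and $f(\rho)=O(\rho^\alpha)$ for every $\alpha<\kappa+1$.
\item[(B1)] $\rho\,[\,|\nabla F|^2]_\rho=o(|f(\rho)|)$.
\item[(B2)] $[\,|F|\,]_\rho=O(|f(\rho)|)$.
\end{itemize}

\begin{theorem}\label{T1}
Let $1<p<\infty$ and $0<\sigma<\min\{1,\frac np\}$. Suppose that $f(\rho)\le0$ for small $\rho$, that one
of {\rm(A1), (A2)} and one of {\rm(B1), (B2)} hold, and that
\begin{equation}\label{dini}
\int_0^{\delta_0}\frac{f(\rho)}{\rho^{\kappa+2}}\,d\rho=-\infty.
\end{equation}
Then $F$ is forcing. In particular, the infimum $\mu(\Omega)$ is attained.
\end{theorem}

For $p=2$ this contains both theorems of \cite[Sec.~3]{N}. In these theorems (B1) is assumed, together with
a pointwise majorant for $\overline F/f$ which is integrable over the sphere. In \cite[Theorem 3.1]{N} the
ratio $\overline F/f$ has a nonnegative limit in every direction, which gives (A1) by dominated
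convergence, and regular variation of order $\alpha<n+1$ gives (\ref{dini}). The hypotheses of
\cite[Theorem 3.2]{N} include (\ref{dini}) and imply (A2).

\begin{rem}
Let $F\in{\cal C}^2$, $\Delta_{y'}F(0)<0$ and $\Delta_zF(0)=0$. Then {\rm(A1)} and {\rm(B2)} hold, and
(\ref{dini}) holds because $\kappa>1$. So the curvature condition of \cite{GR1}, imposed at one contact
point, gives an extremal for every $p$.
\end{rem}

We turn to arbitrary profiles. Let $\phi$ be an extremal in $H$, $\zeta\in\cP$ and $\ep>0$. For a function
$g$ of $\xi$ we put
$$I[g]=I_\phi[g](\zeta,\ep)=\int\limits_{|\xi|<\delta_0}g\,W_{\zeta,\ep}\,d\xi,\qquad
W_{\zeta,\ep}(\xi)=\ep^{-n-\kappa}\,W\Big(\frac{\xi-\zeta}\ep\Big).$$
By (\ref{W}),
\begin{equation}\label{ker}
W_{\zeta,\ep}(\xi)\asymp(\ep+|\xi-\zeta|)^{-n-\kappa}.
\end{equation}
We compare the parts of the boundary below and above the tangent plane by means of the number
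$$\cR(F)=\sup\ \limsup_{k\to\infty}\frac{I_\phi[F_-](\zeta_k,\ep_k)}{I_\phi[F_+](\zeta_k,\ep_k)}\in[0,\infty].$$
The supremum is taken over all $\phi$ and all sequences $(\zeta_k,\ep_k)\to(0,0)$ along which the numerator
tends to infinity. If there are no such sequences, we put $\cR(F)=0$. This number does not depend on $\delta_0$.

\begin{theorem}\label{T2}
Let $1<p<\infty$, $0<\sigma<\min\{1,\frac np\}$, and let $F$ be any profile. If $\cR(F)>1$, then $F$ is
forcing. If $\cR(F)<1$, then $F$ is not forcing.
\end{theorem}

The definition of $\cR$ involves the extremals in $H$, which are not known explicitly. The next criterion
does not involve them, and it does not depend on $\sigma$.

\begin{theorem}\label{T3}
If $F$ is forcing, then the potential
$$U(\zeta)=\int\limits_{|\xi|<\delta_0}\frac{F_-(\xi)\,d\xi}{|\xi-\zeta|^{n+\kappa}}\in[0,\infty]$$
is unbounded in every neighborhood of the origin in $\cP$.

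Suppose that $F\le0$ or, more generally, that for some $\theta<1$ and all small $r$ and $z$
\begin{equation}\label{conc}
\int\limits_{|y'|=r}F_+(y';z)\,dS(y')\le\theta\int\limits_{|y'|=r}F_-(y';z)\,dS(y').
\end{equation}
Then this condition on $U$ is necessary and sufficient for $F$ to be forcing.
\end{theorem}

\begin{rem}
It is not enough to test the contact points one at a time. Take $\zeta_j\in\cP$ with $|\zeta_j|=2^{-j}$, the
radii $r_j=2^{-j^2}$, and a nonzero function $0\le Y\in{\cal C}_0^\infty(\{|\xi|<1\}\setminus\cP)$. The profile
$$F(\xi)=-\sum_{j\ge3}\frac{r_j}j\,Y\Big(\frac{\xi-\zeta_j}{r_j}\Big)$$
vanishes to infinite order at every point of $\cP$, so $U$ is finite everywhere on $\cP$. Yet
$U(\zeta_j)\ge c\,j^{-1}r_j^{-\kappa}\to\infty$, and $F$ is forcing.
\end{rem}

The last theorem shows that the hypotheses above are needed.

\begin{theorem}\label{T4}
{\bf 1}. Let $f_0\in{\cal C}^1[0,\delta_0]$, $f_0\le0$, $f_0(0)=f_0'(0)=0$, and let the integral
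(\ref{dini}) converge for $f_0$. Then there is a non-forcing profile $F\le0$ with $f=f_0$. It satisfies
{\rm(A1)} and {\rm(B2)}.

{\bf 2}. For every $1<\alpha<\kappa+1$ there is $\lambda>1$ such that $F=|z_1|^\alpha-\lambda|y_2|^\alpha$
is not forcing. Here $f=-c\rho^\alpha$, and (\ref{dini}), {\rm(B1), (B2)} and the first half of {\rm(A2)} hold.

{\bf 3}. If $m\ge3$, there is a non-forcing profile with $\overline F=-|y'|^2$. It satisfies (\ref{dini}) and
{\rm(A1)}.

{\bf 4}. There are both forcing and non-forcing profiles with $\cR(F)=1$.
\end{theorem}

\begin{rem}
By (\ref{kap}) and Theorem \ref{T1}, the statement of \cite[Theorem 3.1]{N} holds with the same range
$\alpha<n+1$ if $p\le2$ or $p\ge n$. It fails if $2<p<n$. Indeed, for $f_0=-\rho^\alpha$ with
$\kappa+1<\alpha<n+1$, the profile constructed for Part 1 satisfies all its hypotheses.
\end{rem}

Theorems \ref{T1}--\ref{T3} rest on the next two propositions, proved in Sections \ref{upper} and \ref{lower}.

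\begin{prop}\label{up}
Fix an extremal $\phi$ in $H$, and let $\gamma$ be as in Theorem \ref{half}. Let $\delta$ be small, and let
$(\zeta,\ep)$ be close enough to $(0,0)$, depending on $\delta$. Then
\begin{equation}\label{up1}
\frac{\mu(\Omega_\delta)-\mu_+}{\ep^\kappa}\le(p-1)I[F]+C\tau(\delta)^\gamma I[\,|F|\,]+C(\delta),
\end{equation}
and for $\zeta=0$ also
\begin{equation}\label{up2}
\frac{\mu(\Omega_\delta)-\mu_+}{\ep^\kappa}\le(p-1)I[F]+
C\,I\Big[(\ep+|\xi|)|\nabla F|^2+\frac{F^2}{|y'|^{1-\gamma}|\xi|^\gamma}\Big]+C(\delta).
\end{equation}
The constants do not depend on $\zeta$ and $\ep$, and $C$ does not depend on $\delta$.
\end{prop}

\begin{prop}\label{low}
If $F$ is forcing, then there are an extremal $\phi$ in $H$ and a sequence $(\zeta_k,\ep_k)\to(0,0)$ along which
\begin{equation}\label{low1}
I[F_-]\to\infty,\qquad I[F_+]\le(1+o(1))\,I[F_-].
\end{equation}
\end{prop}

{\sc Proof of Theorem \ref{T2}}.~If $\cR(F)>1$, then for some $\phi$ and along some sequence
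$I[F]\le-c\,I[\,|F|\,]\to-\infty$. For every small $\delta$ the right-hand side of (\ref{up1}) is then
eventually negative, and $F$ is forcing by Proposition \ref{force}. If $F$ is forcing, then $\cR(F)\ge1$ by
(\ref{low1}).\fin

{\sc Proof of Theorem \ref{T3}}.~By (\ref{ker}), $I[F_-](\zeta,\ep)\le CU(\zeta)$. So $\cR(F)=0$ if $U$ is
bounded near the origin. Otherwise, by (\ref{ker}) and monotone convergence, $I[F_-]\to\infty$ along some
sequence $(\zeta_k,\ep_k)\to(0,0)$. Since $W$ is radial in $y'$, (\ref{conc}) gives
$I[F_+]\le\theta I[F_-]$, whence $\cR(F)>1$.\fin

{\sc Proof of Theorem \ref{T1}}.~Take $\zeta=0$ and $\phi$ radial in $y'$ and in $z$. Then
$I[F]=I[\overline F]$. Put
$$S(\ep)=\int_0^{\delta_0}\frac{|f(\rho)|\,\rho^{n-2}}{(\ep+\rho)^{n+\kappa}}\,d\rho.$$
By (\ref{dini}), $S(\ep)\to\infty$ as $\ep\to0$. Hence, by (\ref{ker}), if $g\ge0$ is integrable and
$[g]_\rho=o(|f(\rho)|)$, then $I[g]=o(S)$. The same is true with $O$ in place of $o$.

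Regular variation is replaced by a suitable choice of $\ep$. Let $0<t\le\kappa$ be such that
$\ep^tS(\ep)\to0$ as $\ep\to0$. Since $f(\rho)=o(\rho)$, this is true for $t=\kappa$, and under (A2) it is
true for every $t$. The maximum points of $\ep^tS(\ep)$ on the intervals $(0,\frac1k]$ form a sequence
$\ep\to0$ along which
\begin{equation}\label{peak}
S(2^{-j}\ep)\le2^{jt}S(\ep),\qquad j=0,1,\dots
\end{equation}
We work along this sequence.

We claim that $I[F]\le-cS$, if $t$ is chosen properly. Under (A1) we take $t=\kappa$. Then
$I[\overline F_+]=o(S)$, while $[\overline F_-]_\rho\ge|f(\rho)|$ gives $I[\overline F_-]\ge cS$.
Under (A2) we have $[\,|\overline F|\,]_\rho\le C|f(\rho)|$. Given $\theta>0$, choose $R$ such that
$|\lxi^{n+\kappa}W-c_0|<\theta$ for $|\xi|>R$. Then
$$I[\overline F]\le-c_0|{\mathbb S}^{n-2}|\,S+C\theta S+
C\int_0^{R\ep}\frac{|f(\rho)|\,\rho^{n-2}}{(\ep+\rho)^{n+\kappa}}\,d\rho.$$
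The last integral is at most $C(R)\big(S(\ep/2)-S(\ep)\big)\le C(R)(2^t-1)S(\ep)$. The claim follows if we
first take $\theta$ small and then $t$ small.

Under (B2) we have $I[\,|F|\,]\le CS$. So (\ref{up1}) gives $\mu(\Omega_\delta)<\mu_+$ for all small $\delta$.

Under (B1) we get the same conclusion from (\ref{up2}), once we show that its middle term is $o(S)$. We have
$I[\,|\xi|\,|\nabla F|^2]=o(S)$. By (\ref{peak}),
$$\int\limits_{|\xi|<\ep}\ep|\nabla F|^2W_{0,\ep}\,d\xi\le
o(1)\int_0^\ep\frac\ep\rho\cdot\frac{|f(\rho)|\rho^{n-2}}{\ep^{n+\kappa}}\,d\rho
\le o(1)\sum_{j\ge0}2^{j(1-n-\kappa)}S(2^{-j}\ep)=o(S).$$
For the remaining term we argue as in \cite[Sec.~4]{N}. The space $W^1_2({\mathbb S}^{n-2})$ is embedded in
$L_2$ with the weight $|y_2|^{\gamma-1}\ge|y'|^{\gamma-1}$, since $\gamma>0$. So the Poincar\'e inequality gives
$$\big[F^2|y'|^{\gamma-1}|\xi|^{-\gamma}\big]_\rho\le
C\big(\rho\,[\,|\nabla F|^2]_\rho+f(\rho)^2/\rho\big)=o(|f(\rho)|).$$
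This term also contributes $o(S)$, and the proof is complete.\fin

\section{Estimate from above and derivation of (\ref{up1}), (\ref{up2})}\label{upper}

As in \cite{DN} and \cite{N}, we bend $\phi$ and cut it off. To get (\ref{up1}), we confine the bending to a
layer near the boundary.

Let $F^\delta$ be the composition of $F$ with the radial retraction of $\R^{n-1}$ onto
$\{|\xi|\le\delta\}$. For $|\zeta|<\delta/2$ put
$$G(\xi)=\ep^{-1}F^\delta(\zeta+\ep\xi),\qquad L=\frac\delta{2\ep}.$$
Then $|\nabla G|\le\tau(\delta)$, $G\ge0$ on $\cP$, and
$\{y_1>G\}\cap B_L\subset\ep^{-1}(\Omega_\delta-\zeta)$. By (\ref{ker}),
\begin{equation}\label{scale}
\Big|\ep^{-\kappa}\int GW\,d\xi-I[F]\Big|\le C(\delta).
\end{equation}
If $\int GW\ge0$, both estimates follow from $\mu(\Omega_\delta)\le\mu_+$. Otherwise
$G(0)\int W\le\tau(\delta)\int|\xi|W$. So we may assume that, with $\tau=C\tau(\delta)>0$,
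$$|\nabla G|\le\tau,\qquad-\tau|y'|\le G\le\tau\lxi.$$
We extend $G$ to $H$ by
$$\eta={\rm sign}(G)\,(|G|-\tau y_1)_+\quad\mbox{for (\ref{up1})},\qquad\qquad\eta=G\quad\mbox{for (\ref{up2})}.$$
In both cases $|\nabla\eta|\le2\tau$, $|\eta|\le|G|$ and $\eta\ge-\tau|y|$. The map $T(x)=x+\eta(x)e_1$ is
bi-Lipschitz from $H$ onto $\{y_1>G\}$, with Jacobian $1+\partial_1\eta$. Put $u=\phi\circ T^{-1}$.

\begin{enumerate}
\item {\it Expansion of the quotient.} Let $t=\eta/|y|$ and
$$\cE=\int_H\lx^{-n-\kappa}\Big(|\nabla\eta|^2+\Big(\frac{|y|}{\lx}\Big)^\gamma\min\{t^2,|t|\}\Big)dx.$$
Since $|t|\le\tau\lx/|y|$, we have $\cE\le C\tau$. Next,
$$(\nabla u)\circ T=\nabla\phi-\frac{\partial_1\phi}{1+\partial_1\eta}\,\nabla\eta.$$
The second term is $O(\tau|\nabla\phi|)$, so the Taylor formula applies for every $p>1$. With (\ref{v1}) it gives
$$\|\nabla u\|_p^p=\mu_++A(\eta)+O(\cE),$$
$$A(\eta)=\int_H\big(|\nabla\phi|^p\,\partial_1\eta-p|\nabla\phi|^{p-2}\partial_1\phi\;\nabla\phi\cdot\nabla\eta\big)dx.$$
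Since $y_1>0$ and $t\ge-\tau$, we have $|y+\eta e_1|\ge|y|/2$ and
$$\frac{|y|^s(1+\partial_1\eta)}{|y+\eta e_1|^s}=1+\partial_1\eta-s\,t\,\frac{y_1}{|y|}+
O\big(|\nabla\eta|^2+\min\{t^2,|t|\}\big).$$
By (\ref{dens}), this gives
$$N(u)=1+B(\eta)+O(\cE),\qquad B(\eta)=\int_H\phi^q\,\partial_1\big(\eta|y|^{-s}\big)dx.$$
The Cauchy inequality yields $A^2+B^2\le C\cE$ (the set $|t|>1$ contributes $O(\cE)$ to the integral of
$\phi^q|y|^{-s}|t|$). Therefore
$$\frac{\|\nabla u\|_p^p}{N(u)^{p/q}}=\mu_++{\cal L}(\eta)+O(\cE),\qquad{\cal L}=A-\frac pq\,\mu_+B.$$

\item {\it The linear term.} We prove the Hadamard formula
$${\cal L}(\eta)=(p-1)\int\eta(0,\xi)\,W\,d\xi$$
for every Lipschitz function $\eta$ in $\overline H$. If $\eta$ has compact support in $H$, then
$x\mapsto x+r\eta e_1$ maps $H$ onto itself for small $|r|$, and ${\cal L}(\eta)=0$ by the minimality of
$\phi$. If $\eta$ has compact support in $\overline H$, we apply this to $\eta\min\{1,(y_1/r-1)_+\}$ and let
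$r\to0$. We get
$${\cal L}(\eta)=-\lim_{r\to0}\frac1r\int\limits_{r<y_1<2r}\eta\,
\Big(|\nabla\phi|^p-p|\nabla\phi|^{p-2}(\partial_1\phi)^2-\frac pq\,\mu_+\frac{\phi^q}{|y|^s}\Big)dx.$$
This is the required formula, since $\phi\in{\cal C}^1(\overline H)$, $\phi=0$ on $\partial H$, and
(\ref{dens}) holds. The general case follows by a cut-off at infinity and dominated convergence.

\item {\it The remainder.} For the first choice of $\eta$ we have
$\int_0^\infty|\nabla\eta|^2dy_1\le4\tau|G|$ and
$$\int_0^\infty|y|^\gamma\min\{t^2,|t|\}\,dy_1\le\int_0^\infty r^\gamma\min\Big\{\frac{G^2}{r^2},\frac{|G|}r\Big\}dr
=C|G|^{1+\gamma}\le C\tau^\gamma\lxi^\gamma|G|.$$
Hence $\cE\le C\tau^\gamma\int|G|W\,d\xi$. For the second choice,
$\int_0^\infty|y|^{\gamma-2}dy_1=C|y'|^{\gamma-1}$ gives
$$\cE\le C\int\Big(\lxi|\nabla G|^2+\frac{G^2}{|y'|^{1-\gamma}\lxi^\gamma}\Big)W\,d\xi.$$

\item {\it The cut-off.} We have $\langle T(x)\rangle\asymp\lx$, so $u\le C\lx^{-\beta}$ and
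$|\nabla u|\le C\lx^{-b}$. Multiply $u$ by a function supported in $B_L$, equal to $1$ in $B_{L/2}$ and with
gradient $O(1/L)$. By these bounds and (\ref{dens}), both $\|\nabla u\|_p^p$ and $N(u)$ change by $O(L^{-\kappa})$.
\end{enumerate}

Altogether, for small $\tau$ and large $L$,
$$\mu(\Omega_\delta)\le\mu_++(p-1)\int GW\,d\xi+C\cE+CL^{-\kappa}.$$
We divide by $\ep^\kappa$ and return to the original variables as in (\ref{scale}). This gives (\ref{up1}) and
(\ref{up2}).\fin

\section{Estimate from below and derivation of (\ref{low1})}\label{lower}

In a ${\cal C}^1$ domain the gradient of an extremal need not be bounded. We therefore solve the equation
with the same right-hand side in $H$, and use the flux of that solution as a trial field, as in the classical
principle of complementary energy.

For use in Section \ref{sharp} we let the profile vary. Let $F_k$ be forcing profiles which converge in
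${\cal C}^1(\{|\xi|\le\delta_0\})$, and let $\delta_k\to0$. Then
$\tau_k=\max_{|\xi|\le\delta_k}|\nabla F_k|\to0$. For the set $\Omega_{\delta_k}$ built from $F_k$, the number
$\mu_k=\mu(\Omega_{\delta_k})$ satisfies $\mu(\cK_{\tau_k})\le\mu_k<\mu_+$. By Proposition \ref{cc} these sets
have extremals, and along a subsequence suitable rescalings $u_k$ of them converge to an extremal $\phi$ in $H$.
Fix any such choice, and let $\zeta_k$, $\ep_k$ be the parameters of the rescalings. Then $u_k$ is an extremal in
$$D_k=\{\xi\in\Sigma_k,\ G_k(\xi)<y_1<\delta_k/\ep_k\},$$
where $\Sigma_k=\{\xi:|\zeta_k+\ep_k\xi|<\delta_k\}$ and $G_k(\xi)=\ep_k^{-1}F_k(\zeta_k+\ep_k\xi)$.
Put $r_k=\delta_k-|\zeta_k|$ and $L_k=r_k/\ep_k$. We prove that $L_k\to+\infty$ and
\begin{equation}\label{key}
\int_{\Sigma_k}(G_k)_+W\,d\xi+cL_k^{-\kappa}\le(1+o(1))\int_{\Sigma_k}(G_k)_-W\,d\xi.
\end{equation}

\begin{enumerate}
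\item {\it The shape of $D_k$.} Since $u_k\to\phi$ and $\phi>0$ in $H$, the measure of $K\setminus D_k$ tends to
zero for every compact $K\subset H$. The ball $\Sigma_k$ lies in a half-space $\{\xi\cdot\omega_k<L_k\}$ with
$|\omega_k|=1$. Hence $L_k\to+\infty$, and in particular $\zeta_k\to0$, $\ep_k\to0$. Further, $G_k(0)\ge0$ and
$|\nabla G_k|\le\tau_k$ in $\Sigma_k$, so for the same reason $G_k(0)\to0$. Thus
\begin{equation}\label{flat}
-\tau_k|y'|\le G_k\le o(1)\lxi\quad\mbox{uniformly in }\Sigma_k.
\end{equation}

\item {\it The auxiliary solution.} By Proposition \ref{decay}, the functions $g_k=\mu_ku_k^{q-1}|y|^{-s}$ satisfy
(\ref{g}) in $\R^n$, uniformly in $k$. Let $v_k\in\cal V$ solve $-\Delta_pv_k=g_k$ in $H$. By (\ref{v1}) and
(\ref{v2}), this sequence is precompact in ${\cal C}^1_{\rm loc}$. Any limit solves the same problem in $H$ as
$\phi$, so it is the odd extension of $\phi$. Part 3 of Proposition \ref{lin}, together with (\ref{v2}), (\ref{W})
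and (\ref{flat}), now gives
\begin{equation}\label{layer}
|\nabla v_k(x)|^p=(1+o(1))\,W(\xi)\quad\mbox{uniformly for }\xi\in\Sigma_k,\ |y_1|\le|G_k(\xi)|.
\end{equation}
Parts 2 and 3 of the same proposition give $|\nabla v_k|\ge c|x|^{-b}$ for $|x|\ge L_k$ and large $k$.

\item {\it The energy inequality.} In this item we drop the index $k$ from $u$, $v$, $g$ and $D$. By the H\"older
inequality,
$$\|\nabla v\|_{p,H}^p=\int_Hgv\,dx\le\mu_k\,\mu_+^{-1/p}\,\|\nabla v\|_{p,H}.$$
Since $\mu_k<\mu_+$, it follows that
\begin{equation}\label{e1}
\int_H|\nabla v|^p\,dx<\mu_k.
\end{equation}
Let $E=D\setminus\overline H=\{\xi\in\Sigma_k,\ G_k<y_1<0\}$, and let $\tilde g$ be the odd extension of $g|_H$.
Testing the equation $-\Delta_pv=\tilde g$ in $\R^n$ with $u$, we get
$$\mu_k=\int_Dgu\,dx=\int_D|\nabla v|^{p-2}\nabla v\cdot\nabla u\,dx+\int_E(g-\tilde g)u\,dx.$$
On $E$ we have $|y|\,|g-\tilde g|\le C\lx^{-b(p-1)}\le C|\nabla v|^{p-1}$, by (\ref{g}) and (\ref{layer}). The
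segments $G_k<y_1<0$ have length at most $\tau_k|y'|$, and $u$ vanishes at their lower ends. Hence
$\||y|^{-1}u\|_{p,E}\le\tau_k\|\nabla u\|_{p,E}$, and
$$\mu_k\le\|\nabla v\|_{p,D\cap H}^{p-1}\|\nabla u\|_{p,D\cap H}+(1+C\tau_k)\|\nabla v\|_{p,E}^{p-1}\|\nabla u\|_{p,E}.$$
Since $\|\nabla u\|_p^p=\mu_k$, the Young inequality gives
$$\mu_k\le\int_{D\cap H}|\nabla v|^p\,dx+(1+C\tau_k)\int_E|\nabla v|^p\,dx.$$
Comparing this with (\ref{e1}), we obtain
\begin{equation}\label{e2}
\int_{H\setminus D}|\nabla v|^p\,dx\le(1+C\tau_k)\int_E|\nabla v|^p\,dx.
\end{equation}
\end{enumerate}

The set $H\setminus D_k$ contains the disjoint sets $\{\xi\in\Sigma_k,\ 0<y_1<G_k\}$ and
$H\cap\{\xi\cdot\omega_k>L_k\}$. The integral of $|\nabla v_k|^p$ over the second one is at least
$cL_k^{-\kappa}$. So (\ref{e2}) and (\ref{layer}) give (\ref{key}).\medskip

Now let $F_k=F$. Dividing (\ref{key}) by $\ep_k^\kappa$, we get
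\begin{equation}\label{e3}
\int\limits_{|\xi|<\delta_k}F_+W_{\zeta_k,\ep_k}\,d\xi+c\,r_k^{-\kappa}\le(1+o(1))\,I[F_-](\zeta_k,\ep_k).
\end{equation}
Fix a small $\delta$. For $\delta_k\le|\xi|\le\delta$ we have $|\xi-\zeta_k|\ge r_k$. Since
$F(\zeta_k)=\ep_kG_k(0)=o(r_k)$, this implies $|F(\xi)|\le(\tau(\delta)+o(1))|\xi-\zeta_k|$. By (\ref{ker}),
$$\int\limits_{\delta_k\le|\xi|<\delta_0}F_+W_{\zeta_k,\ep_k}\,d\xi\le C(\tau(\delta)+o(1))\,r_k^{-\kappa}+C(\delta).$$
As $\delta$ is arbitrary and $r_k\to0$, this integral is $o(r_k^{-\kappa})$. Together with (\ref{e3}) this proves
(\ref{low1}).\fin

\section{Examples and proof of Theorem \ref{T4}}\label{sharp}

{\bf 1}. Let $F(\xi)=f_0(|\xi|)\,Y(\xi/|\xi|)$, where $Y\ge0$ is smooth, has mean value $1$ and vanishes near $\cP$.
On the support of $F$ we have $|\xi-\zeta|\ge|y'|\ge c|\xi|$ for all $\zeta\in\cP$. So
$U(\zeta)\le C\int_0^{\delta_0}|f_0|\rho^{-\kappa-2}d\rho<\infty$, and $F$ is not forcing by Theorem \ref{T3}.\medskip

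{\bf 2}. Suppose that the profiles $F_k=|z_1|^\alpha-(1+\frac1k)|y_2|^\alpha$ are all forcing, and apply the
construction of Section \ref{lower}. The sets $\Omega_{\delta_k}$ are Steiner symmetric in $z_1$, so their extremals
can be chosen even in $z_1$. Then $u_k$ is symmetric about a hyperplane $z_1=t_k$. This hyperplane bisects the
integral $N(u_k)$, and the $u_k$ converge, so the $t_k$ are bounded. Passing to a subsequence and shifting $\zeta_k$,
we may assume $t_k=0$. Then $\phi$ is even in $z_1$, and $G_k=\ep_k^{\alpha-1}F_k$. Since $\alpha<\kappa+1$, the
function $|\xi|^\alpha W$ is integrable, and (\ref{key}) gives in the limit
\begin{equation}\label{false}
\int\big(|z_1|^\alpha-|y_2|^\alpha\big)W\,d\xi\le0.
\end{equation}

We disprove (\ref{false}) by a variant of polarization, cf.\ \cite[Ch.~1]{Ba}. Let the sign $\#$ denote the
interchange of $y_2$ and $z_1$, and put $\Lambda=H\cap\{|z_1|>|y_2|\}$. Since $\phi$ is even in both variables,
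$\phi=\phi^\#$ where $|z_1|=|y_2|$. Let $\hat\phi=\max\{\phi,\phi^\#\}$ in $\Lambda$ and
$\hat\phi=\min\{\phi,\phi^\#\}$ in $H\setminus\Lambda$. Then $\hat\phi\in\Wp(H)$,
$\|\nabla\hat\phi\|_p=\|\nabla\phi\|_p$, and
$$N(\hat\phi)-N(\phi)=\int_\Lambda\big((\phi^\#)^q-\phi^q\big)_+\big(|y|^{-s}-|y^\#|^{-s}\big)dx.$$
Since $|y|<|y^\#|$ in $\Lambda$ and $\phi$ is an extremal, $\phi\ge\phi^\#$ in $\Lambda$. By (\ref{EL}),
$-\Delta_p\phi>-\Delta_p\phi^\#$ there.

Consider a point of $\partial H$ with $|z_1|>|y_2|>0$. Near it both gradients are close to positive multiples of
$e_1$, and both right-hand sides are H\"older continuous. By the Schauder estimates both functions are of class
${\cal C}^2$ up to $\partial H$, and $\phi-\phi^\#\ge0$ is a strict supersolution of a linear uniformly elliptic
equation. The Hopf lemma gives $W>W^\#$ at this point. So the integral in (\ref{false}) equals
$$\int\limits_{|z_1|>|y_2|}\big(|z_1|^\alpha-|y_2|^\alpha\big)(W-W^\#)\,d\xi>0,$$
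a contradiction.\medskip

{\bf 3}. Spherical symmetrization in $y$ preserves $N$ and does not increase $\|\nabla v\|_p$, see
\cite[Ch.~7]{Ba}. Hence $F$ is not forcing if $\Omega_\delta$ contains at most half of the area of each sphere
$\{|y|=r\}\times\{z\}$.

Since $m\ge3$, there is a smooth function $Y$ on ${\mathbb S}^{m-2}$ with $\int Y=0$ and $\int Y^3<0$. Put
$$F=|y'|^{7/6}\,Y(y'/|y'|)-|y'|^2.$$
Write $y=r(\sin t,\omega\cos t)$, where $\omega\in{\mathbb S}^{m-2}$. For small $r$ the inequality $y_1>F$ means
$t>t_r(\omega)$, where $\sin t_r\,(\cos t_r)^{-7/6}=r^{1/6}Y(\omega)+O(r)$. We have
$$\int_0^t\cos^{m-2}\vartheta\,d\vartheta=\sin t\,(\cos t)^{-7/6}-\frac{2m+1}{12}\,t^3+O(t^5).$$
So on the unit sphere the area of the set $\{t>t_r\}$ is less than that of a hemisphere by
$$\int\limits_{{\mathbb S}^{m-2}}\int_0^{t_r(\omega)}\cos^{m-2}\vartheta\,d\vartheta\,d\omega=
-\frac{2m+1}{12}\,r^{1/2}\int Y^3\,d\omega+o(r^{1/2})>0.$$
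Thus $F$ is not forcing.\medskip

{\bf 4}. Let $F^0=y_2|y'|^{3/4}$ and $F^1=F^0-|y'|^2$. Since $F^0$ is odd in $y'$, the corresponding set
$\Omega_\delta$ never contains both $(y;z)$ and $(-y;z)$. So $F^0$ is not forcing, by the symmetrization argument of
Part 3. The profile $F^1$ satisfies (A1), (B1) and (\ref{dini}), so it is forcing.

For both profiles the means of the positive and negative parts over the sphere $|y'|=r$ equal $c\,r^{7/4}+O(r^2)$,
with the same $c$. Every $W$ is radial in $y'$. Hence $I[F^i_-]/I[F^i_+]\to1$ whenever $I[F^i_-]\to\infty$. The latter
happens for $\zeta=0$ and $\ep\to0$, since $\kappa+1>\frac74$. Thus $\cR(F^0)=\cR(F^1)=1$.\fin

\end{document}
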